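\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Order independence and full independence]{Order independence and full independence for stationary sequences and white noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

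\begin{abstract}
We show that a stationary order independent sequence of noncommutative random variables need not be fully independent. This settles the converse implications left open in K\"ostler's noncommutative extended de Finetti theorem. In our main example the state is a trace, the past is independent of the future, and any two variables generate all the variables between them. We then describe completely which patterns of independence and functional dependence occur in stationary sequences. We also give a hyperfinite order independent sequence whose central limit law is not symmetric. Finally, we construct a noncommutative white noise in which any two time intervals, however short, generate the algebra of their convex hull.
\end{abstract}

\maketitle

\section{Introduction}

In classical probability, a sequence of random variables is independent as soon as its past is independent of its future at every time. The proof reorders the factors of a product, so it is not available for operators. As a result, noncommutative probability has two general notions of an independent sequence. Let $(x_i)$ be a sequence in a $W^*$-probability space $(\A,\phi)$, let $\A_I$ be the von Neumann algebra generated by $\{x_i\mid i\in I\}$, and consider the condition
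\begin{equation}\label{factor}
\phi(xy)=\phi(x)\phi(y),\qquad x\in\A_I,\ y\in\A_J.
\end{equation}
The sequence is \emph{order independent} if (\ref{factor}) holds whenever $I<J$, that is, whenever $I$ lies entirely to the left of $J$. It is \emph{fully independent} if (\ref{factor}) holds whenever $I\cap J=\emptyset$. Both notions have conditional versions, in which $\phi$ is replaced by a conditional expectation.

Ryll-Nardzewski \cite{RN} proved that a classical spreadable sequence is conditionally independent and identically distributed. In \cite{Ko}, K\"ostler found the noncommutative version. For identically distributed sequences, with independence taken over the tail algebra, it reads
\[
\begin{array}{ccc}
\text{exchangeable}&&\\
\Downarrow&&\\
\text{spreadable}&&\\
\Downarrow&&\\
\text{stationary and fully independent}&\Rightarrow&\text{fully independent}\\
\Downarrow&&\Downarrow\\
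\text{stationary and order independent}&\Rightarrow&\text{order independent.}
\end{array}
\]
Examples in \cite{Ko} and in the work of Gohm and K\"ostler \cite{GK} show that the two upper arrows and the two horizontal arrows cannot be reversed. Whether the two lower arrows can be reversed was left open; see the discussion after \cite[Theorem 0.2]{Ko}. Recently, Del Vecchio and Rossi \cite{DR} extended the theory to nonfaithful states and derived order independence from a symmetry weaker than spreadability. Their proof of full independence still needs spreadability.

The same issue appears in continuous time. In the white noises of Hellmich, K\"ostler and K\"ummerer \cite{HKK}, see also \cite{KS}, independence is required only for pairs of disjoint intervals. A stronger, ``enriched'' independence is treated in \cite{HKK} as an additional property, which is observed in examples.

Our aim is to find out exactly what order independence implies about interlaced sets of indices. Our first result shows that neither of the two lower arrows can be reversed, and that full independence can fail in the strongest possible way.

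\begin{theorem}\label{main1}
There is a stationary sequence $(x_i)_{i\in\Z}$ of selfadjoint random variables in a tracial $W^*$-probability space, each uniformly distributed on $[0,1]$, such that:
\begin{itemize}
\item[a)] The sequence is order independent, and its positive and negative tail algebras are trivial.
\item[b)] If $i<k<j$, then $x_k$ belongs to the von Neumann algebra generated by $x_i$ and $x_j$.
\end{itemize}
\end{theorem}

In particular, the two-sided tail algebra $\bigcap_n\A_{\{|i|\geq n\}}$ contains the whole sequence. Classical processes with this last property are called bilaterally deterministic, and Ornstein and Weiss \cite{OW} showed that they are abundant. However, a nonconstant classical process cannot be both bilaterally deterministic and order independent.

Our second result determines all possible patterns. Let $\Fin$ be the set of nonempty finite subsets of $\Z$. For a stationary sequence of subalgebras $(\A_i)_{i\in\Z}$ and $I,J\in\Fin$, put
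\begin{equation}\label{pattern}
\cl(I)=\{j\in\Z\mid \A_j\subset\A_I\},\qquad
I\perp J\iff \text{(\ref{factor}) holds}.
\end{equation}

\begin{theorem}\label{main2}
Let $\cl$ be a map from $\Fin$ to the subsets of $\Z$, and let $\perp$ be a relation on $\Fin$. The following conditions are equivalent:
\begin{itemize}
\item[a)] $\cl$ and $\perp$ are given by (\ref{pattern}) for a stationary sequence of subalgebras $\A_i\neq\C1$ of a tracial $W^*$-probability space.
\item[b)] For all $I,I',J\in\Fin$:
\begin{itemize}
\item[1.] $I\subset\cl(I)$, and $I'\subset\cl(I)$ implies $\cl(I')\subset\cl(I)$.
\item[2.] $I\perp J$ implies $J\perp I$ and $I\cap J=\emptyset$.
\item[3.] $I\perp J$ and $I'\subset\cl(I)$ imply $I'\perp J$.
\item[4.] $\cl(I+1)=\cl(I)+1$, and $I\perp J$ if and only if $(I+1)\perp(J+1)$.
\end{itemize}
\end{itemize}
\end{theorem}

The corresponding problem for the independence of classical random variables was solved by Geiger, Paz and Pearl \cite{GPP}. Their list contains one more rule: $I\perp J$ and $(I\cup J)\perp K$ imply $I\perp(J\cup K)$. By Theorem \ref{main2}, this rule has no noncommutative substitute, even for stationary sequences and traces.

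Our third result concerns continuous time. White noises are defined in Section 6.

\begin{theorem}\label{main3}
There is a tracial white noise $(\A,\phi,\alpha,(\A_I))$, with $\A_I\neq\C1$ for every interval $I$, such that
\[
\A_{[a,b)}\vee\A_{[a',b')}=\A_{[a,b')}\qquad\text{whenever } a<b\leq a'<b'.
\]
\end{theorem}

These three theorems are proved with small cancellation groups. A simpler construction shows that the two notions already differ in hyperfinite algebras, and that the difference survives in the central limit. For a bounded, centered, fully independent sequence, all odd moments vanish in that limit (Remark \ref{singleton}). In contrast, we have:

\begin{proposition}\label{clt}
There is a stationary sequence $(x_i)_{i\in\Z}$ of selfadjoint random variables with mean $0$ and variance $1$ in a tracial $W^*$-probability space such that:
\begin{itemize}
\item[a)] $\A_I$ is finite dimensional for every $I\in\Fin$.
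\item[b)] For $I,J\in\Fin$, (\ref{factor}) holds if and only if $I<J$ or $J<I$.
\item[c)] $n^{-1/2}(x_1+\cdots+x_n)$ converges in moments and in distribution to a probability measure whose fifth moment is positive.
\end{itemize}
\end{proposition}

We proceed in the following order. Section 2 collects definitions and the facts we need from small cancellation theory. Section 3 gives the hyperfinite example. In Section 4, we study groups with an ordered set of generators and prove Theorem \ref{main1}. In Section 5, we prove Theorem \ref{main2}. In Section 6, we place the generators at the points of Poisson processes and prove Theorem \ref{main3}.

\section{Preliminaries}

In this section we fix our terminology and reduce independence in group algebras to a condition on relators. We write $\N=\{1,2,\dots\}$.

\subsection{Independence and stationarity}

\begin{definition}
A \emph{tracial $W^*$-probability space} $(\A,\phi)$ is a von Neumann algebra with separable predual, together with a faithful normal tracial state. We put $\|x\|_2=\phi(x^*x)^{1/2}$. All subalgebras contain the unit. Two von Neumann subalgebras $\B_1,\B_2$ are \emph{independent} if $\phi(xy)=\phi(x)\phi(y)$ for all $x\in\B_1$ and $y\in\B_2$.
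\end{definition}

By normality, it is enough to check this identity on weakly dense $*$-subalgebras.

\begin{definition}
A sequence $(\A_i)_{i\in\Z}$ of von Neumann subalgebras which generate $\A$ is \emph{stationary} if there is a $\phi$-preserving automorphism $\alpha$ with $\alpha(\A_i)=\A_{i+1}$ for all $i$. For a sequence of random variables, we take $\A_i=W^*(x_i)$ and require $\alpha(x_i)=x_{i+1}$. We write $\A_I=\bigvee_{i\in I}\A_i$. The \emph{positive} and \emph{negative tail algebras} are $\bigcap_n\A_{[n,\infty)}$ and $\bigcap_n\A_{(-\infty,n]}$.
\end{definition}

\begin{lemma}\label{tail}
Both tail algebras of an order independent sequence are equal to $\C1$.
\end{lemma}

\begin{proof}
Each tail algebra is independent of $\A_{[-n,n]}$ for all $n$, hence of $\A$. So its elements satisfy $\phi(y^*y)=|\phi(y)|^2$, which gives $y=\phi(y)1$.
\end{proof}

\begin{remark}
The sequences in \cite{Ko} are unilateral, and independence is taken over the tail algebra. Given a stationary order independent sequence in our sense, the embeddings $\alpha^i|_{\A_0}$, $i\geq0$, form a stationary random sequence in the sense of \cite{Ko}. The conditional expectations required there exist because $\phi$ is a trace. By Lemma \ref{tail}, independence over the tail algebra is just (\ref{factor}). Hence Theorem \ref{main1} and Proposition \ref{clt} answer the question in its original form.
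\end{remark}

For a countable group $G$, let $L(G)$ be the group von Neumann algebra with the trace $\phi(g)=\delta_{g,1}$. Every automorphism of $G$ extends to a trace preserving automorphism of $L(G)$.

\begin{lemma}\label{groups}
Let $H,K$ be subgroups of $G$. Then $L(H)$ and $L(K)$ are independent if and only if $H\cap K=\{1\}$, and $L(H)\subset L(K)$ if and only if $H\subset K$.
\end{lemma}

\begin{proof}
If $H\cap K=\{1\}$, $h\in H$ and $k\in K$, then $hk=1$ only for $h=k=1$. Thus $\phi(hk)=\phi(h)\phi(k)$. If $1\neq g\in H\cap K$, then $\phi(gg^{-1})\neq\phi(g)\phi(g^{-1})$. The last statement holds because every $g\notin K$ is orthogonal to $L(K)$.
\end{proof}

\subsection{Small cancellation}

Let $F(S)$ be the free group on a countable set $S$, and let $R$ be a possibly infinite set of nonempty cyclically reduced words. We denote by $R^*$ the set of cyclic permutations of the words in $R$ and of their inverses, and by $|w|$ the length of a reduced word $w$. Let $G=\langle S\mid R\rangle$. For $P\subset S$, let $G_P$ be the subgroup of $G$ generated by $P$.

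\begin{definition}
Let $0<\lambda\leq1/6$. The set $R$ satisfies $C'(\lambda)$ if every common initial segment of two different words $r,r'\in R^*$ has length less than $\lambda|r|$. In this situation, an initial segment $s$ of $r\in R^*$ is called a \emph{long segment} of $r$ if $|s|>(1-3\lambda)|r|$.
\end{definition}

We need only one result of the theory, Greendlinger's lemma.

\begin{theorem}[{\cite[Chapter V, Theorem 4.4]{LS}}]\label{green}
Suppose that $R$ satisfies $C'(\lambda)$ with $\lambda\leq1/6$. Then every nonempty reduced word which is trivial in $G$ contains, as a subword, a long segment of some $r\in R^*$.
\end{theorem}

\begin{lemma}\label{separation}
Suppose that $R$ satisfies $C'(\lambda)$ with $\lambda\leq 1/6$, and let $P,Q\subset S$ be disjoint. Assume that every $r\in R^*$ which has a long segment in $F(P)F(Q)$ belongs to $F(P)$ or to $F(Q)$. If $u\in F(P)$, $v\in F(Q)$ and $uv$ is trivial in $G$, then $u$ lies in the normal closure of $R\cap F(P)$ in $F(P)$, and $v$ lies in the normal closure of $R\cap F(Q)$ in $F(Q)$. In particular, $G_P\cap G_Q=\{1\}$.
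\end{lemma}

\begin{proof}
We use induction on $|u|+|v|$. There is nothing to prove if both words are empty. Otherwise $uv$ is a nonempty reduced word, so it contains a long segment $s$ of some $r=st\in R^*$. Since $s\in F(P)F(Q)$, the word $r$ lies in $F(P)$ or in $F(Q)$. In the first case $s$ is a subword of $u$. Replacing it by $t^{-1}$ shortens $u$, because $|t|<|s|$, and does not change $u$ modulo the normal closure of $R\cap F(P)$. So the induction hypothesis applies. In the second case we shorten $v$ in the same way.
\end{proof}

\section{A hyperfinite example and its central limit}

In this section we prove Proposition \ref{clt}. We use symmetries which commute up to random signs, as in Speicher's central limit theorem \cite{Sp}. Here the sign between two sites is a function of the variables located between them. Relations which place a commutator between its two arguments are also familiar from root groups; see for example \cite{GHM}.

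Let $(\omega_i)_{i\in\Z}$ be the coordinates on $\Omega=\{-1,1\}^{\Z}$, with the uniform product measure. For $i<j$, put
\[
\varepsilon_{ij}=\varepsilon_{ji}=\sgn(\omega_{i+1}+\cdots+\omega_{j-1}),\qquad\text{where }\sgn 0=1.
\]
Let $\mathcal H$ have an orthonormal basis $(\delta_K)$ indexed by all finite sets $K\subset\Z$. On $L^2(\Omega;\mathcal H)$, define operators $s_i$ fiberwise by
\[
s_i\delta_K=\Big(\prod_{k\in K,\,k<i}\varepsilon_{ki}\Big)\delta_{K\triangle\{i\}}.
\]
They are selfadjoint unitaries, they commute with $L^\infty(\Omega)$, and
\begin{equation}\label{signs}
s_is_j=\varepsilon_{ij}s_js_i\qquad(i\neq j).
\end{equation}
Let $s_K$ be the product of the $s_k$, $k\in K$, in increasing order. The elements $fs_K$ with $f\in L^\infty(\Omega)$ span a $*$-algebra. Let $\A$ be its weak closure. The constant function $\delta_\emptyset$ is a cyclic vector, and its vector state is
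\begin{equation}\label{trace}
\phi(fs_K)=\delta_{K,\emptyset}\,\E[f].
\end{equation}
The product of $fs_K$ and $f's_{K'}$ has state zero if $K\neq K'$, and the two factors commute if $K=K'$. So $\phi$ is a trace. It is faithful because a cyclic trace vector is separating.

Let
\[
x_i=a\omega_i+bs_i,\qquad a=\tfrac35,\quad b=\tfrac45 .
\]
Then $x_i$ has mean $0$ and variance $1$. Since the four numbers $\pm a\pm b$ are different, $x_i$ generates both $\omega_i$ and $s_i$. All mixed moments can be computed from (\ref{signs}) and (\ref{trace}), which are shift invariant. Hence $(x_i)$ is stationary.

\begin{proof}[Proof of Proposition \ref{clt}]
If $I$ is a finite interval, then $\A_I$ is spanned by the elements $fs_K$, where $K\subset I$ and $f$ is a function of $(\omega_i)_{i\in I}$. This proves a).

Let $I<J$ be finite intervals, and let $fs_K\in\A_I$ and $f's_{K'}\in\A_J$ be such elements. Then
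\[
\phi(fs_Kf's_{K'})=\delta_{K\cup K',\emptyset}\,\E[ff']=\phi(fs_K)\phi(f's_{K'}).
\]
So the sequence is order independent. Conversely, suppose that neither $I<J$ nor $J<I$. If $I$ meets $J$, then (\ref{factor}) clearly fails. Otherwise, after possibly exchanging $I$ and $J$, there are $i<k<j$ with $i,j\in I$ and $k\in J$. Then $\varepsilon_{ij}=s_is_js_is_j\in\A_I$, $\omega_k\in\A_J$ and $\phi(\omega_k)=0$, while by symmetry
\[
\phi(\varepsilon_{ij}\omega_k)=\frac{\E|\omega_{i+1}+\cdots+\omega_{j-1}|}{j-i-1}>0.
\]
This proves b).

For c), write the normalized sum as $aB_n+bC_n$, where
\[
B_n=n^{-1/2}\sum_{i=1}^n\omega_i,\qquad C_n=n^{-1/2}\sum_{i=1}^ns_i.
\]
Since $B_n$ is central, it suffices to study $\phi(B_n^pC_n^q)$. When we expand $C_n^q$, only words in which every index occurs an even number of times contribute. So the moment vanishes for odd $q$. For $q=2m$, there are $O(n^{m-1})$ such words with fewer than $m$ different indices. Therefore
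\[
\phi(B_n^pC_n^{2m})=\sum_{\pi}\frac1{n^m}\sum_{\substack{1\leq i_1,\dots,i_m\leq n\\ \text{distinct}}}
\E\Big[B_n^p\prod_{\{k,l\}\in\mathrm{cr}(\pi)}\varepsilon_{i_ki_l}\Big]+O(1/n).
\]
Here $\pi$ runs over the pair partitions of $2m$ points, with blocks numbered $1,\dots,m$ by their first elements, and $\mathrm{cr}(\pi)$ is the set of crossing pairs of blocks.

Let $\beta$ be a classical Brownian motion. Take distinct $t_1,\dots,t_m\in(0,1)$ and $i_k=\lceil nt_k\rceil$. The moments of $B_n$ are bounded uniformly in $n$, and the increments of $\beta$ have no atom at $0$. So the classical multivariate central limit theorem shows that the expectation above converges to
\[
\E\Big[\beta_1^p\prod_{\{k,l\}\in\mathrm{cr}(\pi)}\sgn\big(\beta_{\max(t_k,t_l)}-\beta_{\min(t_k,t_l)}\big)\Big].
\]
By dominated convergence, $\phi(B_n^pC_n^{2m})$ converges to the sum over $\pi$ of the integrals of these expressions over $[0,1]^m$. Thus all moments of $aB_n+bC_n$ converge. By Minkowski's inequality, the limit of the $2m$-th moment is at most $(a+b)^{2m}(2m-1)!!$. Hence the limit moments determine a probability measure, and we have convergence in distribution.

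Finally, $\phi(B_n^5)=\phi(B_n^3C_n^2)=0$, and only the crossing partition contributes to the limit of $\phi(B_nC_n^4)$. So the fifth moment of the limit is
\[
5ab^4\int_0^1\!\!\int_0^1\E|\beta_t-\beta_s|\,ds\,dt=\frac83\sqrt{\frac2\pi}\,ab^4>0.\qedhere
\]
\end{proof}

\begin{remark}\label{singleton}
Let $(y_i)$ be a uniformly bounded, centered, fully independent sequence in a tracial space. By traciality, a mixed moment vanishes if some index occurs exactly once. Hence the $q$-th moment of $n^{-1/2}(y_1+\cdots+y_n)$ is $O(n^{-1/2})$ for odd $q$. This is the usual singleton argument; its role in the symmetry of limit laws is discussed in \cite{AHO}.
\end{remark}

\section{Sequences determined by their endpoints}

In this section we impose relations which express a generator as a word in two generators surrounding it. Words with increasing exponents are a standard way to do this with small cancellation, as in Rips' construction \cite{Ri}. We allow an arbitrary ordered set of generators, since this will be needed in Section 6.

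\subsection{Ordered presentations}

For $c\in\N$ and two different letters $x,y$, let
\[
w_c(x,y)=xy^{-(100c+1)}\,xy^{-(100c+2)}\cdots xy^{-(100c+100)}.
\]
Its length exceeds $10^4c$. A subword of $w_c(x,y)^{\pm1}$ of the form $(xy^{-e}x)^{\pm1}$ is called a \emph{block}. A subword of $w_c(x,y)^{\pm1}$ which contains no block has at most one letter $x^{\pm1}$. So its length is at most
\begin{equation}\label{noblock}
2(100c+100)+1\leq401c.
\end{equation}

\begin{definition}
Let $S$ be a countable totally ordered set. For all $x<y$ in $S$ and $c\in\N$, let $h(x,y,c)$ be either the empty word or a letter $z\in S$ with $x\leq z<y$. The associated \emph{ordered presentation} is $G=\langle S\mid R\rangle$, where $R$ consists of the words
\[
r(x,y,c)=w_c(x,y)\,h(x,y,c).
\]
\end{definition}

These words are cyclically reduced, because $h(x,y,c)\neq y$.

\begin{lemma}\label{sixth}
Every ordered presentation satisfies $C'(1/6)$.
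\end{lemma}

\begin{proof}
Let $r\neq r'$ be cyclic permutations of $r(x,y,c)^{\pm1}$ and $r(x',y',c')^{\pm1}$, and let $p$ be a common initial segment. Cut $p$ at the place of the factor $h^{\pm1}$ of $r$, and at the place of the factor $h^{\pm1}$ of $r'$, whenever these places fall in $p$. We make the cut even if the factor is empty, and we discard its letter if it is not. This removes at most two letters and leaves at most three segments. Each of them is a subword of both $w_c(x,y)^{\pm1}$ and $w_{c'}(x',y')^{\pm1}$.

Suppose that one of these segments contains a block $(xy^{-e}x)^{\pm1}$. In $w_{c'}(x',y')^{\pm1}$, only the letter $y'$ occurs in runs of length greater than one. Hence $y'=y$ and $x'=x$, and the sign of the run shows that the two relators have the same orientation. The number $e$ determines both $c$ and the position of the block. So $r=r'$, a contradiction.

By (\ref{noblock}), we obtain $|p|\leq3\cdot401c+2<10^4c/6<|r|/6$.
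\end{proof}

We call $P\subset S$ an \emph{interval} if $x,y\in P$ and $x<z<y$ imply $z\in P$.

\begin{proposition}\label{ordered}
Let $G=\langle S\mid R\rangle$ be an ordered presentation.
\begin{itemize}
\item[a)] If $P,Q$ are disjoint intervals, then $G_P\cap G_Q=\{1\}$.
\item[b)] If $P$ is an interval, then a word in $F(P)$ is trivial in $G$ if and only if it lies in the normal closure in $F(P)$ of the relators $r(x,y,c)$ with $x,y\in P$.
\item[c)] Every nonempty product of elements of $S$, without inverses, has infinite order in $G$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $r$ be a cyclic permutation of $r(x,y,c)^{\pm1}$, and let $s$ be a long segment of $r$. Then $|s|>5000c$. Write $s=s_1s_2$ in any way. Cut $s$ between $s_1$ and $s_2$, and at the place of $h^{\pm1}$ as in the previous proof. This leaves at most three subwords of $w_c(x,y)^{\pm1}$, of total length at least $5000c$. By (\ref{noblock}), $s_1$ or $s_2$ contains a block.

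Now let $P,Q$ be disjoint intervals, $s_1\in F(P)$ and $s_2\in F(Q)$. A block involves both $x$ and $y$, so these letters both lie in $P$ or both lie in $Q$. The letter $h(x,y,c)$, if there is one, lies in the same interval. Thus the hypothesis of Lemma \ref{separation} holds. This proves a), and the case $Q=\emptyset$ proves b).

A block contains letters with exponents of both signs. So a nonempty word without inverses contains no long segment, and it is nontrivial in $G$ by Theorem \ref{green}. Applying this to its powers gives c).
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\begin{proof}
Let $S=\{g_i\mid i\in\Z\}$, ordered by the indices. For $i<j$, let $h(g_i,g_j,c)=g_{i+c}$ if $i+c<j$, and let it be empty otherwise. Let $G$ be the resulting group and $\A=L(G)$. The shift $g_i\mapsto g_{i+1}$ permutes the relators, so it defines a trace preserving automorphism $\alpha$ of $\A$.

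By Proposition \ref{ordered} c), each $g_i$ is a Haar unitary. By Borel functional calculus, $g_i=\exp(2\pi\sqrt{-1}\,x_i)$, where $x_i$ is selfadjoint, uniformly distributed on $[0,1]$, and generates the same von Neumann algebra as $g_i$. Moreover, $\alpha(x_i)=x_{i+1}$.

Order independence follows from Proposition \ref{ordered} a) and Lemma \ref{groups}. The tail algebras are trivial by Lemma \ref{tail}. Finally, for $i<k<j$ we have
\[
g_k=w_{k-i}(g_i,g_j)^{-1},
\]
which proves b).
\end{proof}

\section{Independence relations of stationary sequences}

In this section we prove Theorem \ref{main2}. We put infinitely many generators at each site, and we use new generators for each relation that has to be imposed.

\subsection{The group associated with a pattern}

Fix $\cl$ and $\perp$ which satisfy conditions 1--4 of Theorem \ref{main2}. By conditions 2 and 3, for $I_0,J_0,I,J\in\Fin$ we have
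\begin{equation}\label{hered}
I_0\perp J_0,\quad I\subset\cl(I_0),\quad J\subset\cl(J_0)\quad\Longrightarrow\quad I\perp J.
\end{equation}
Taking $I=J=\{i\}$, we see that $I_0\perp J_0$ implies $\cl(I_0)\cap\cl(J_0)=\emptyset$.

Let $S=\{a_{i,n}\mid i\in\Z,\ n\in\N\}$. We call $i$ the \emph{site} and $n$ the \emph{label} of $a_{i,n}$. For $K\subset\Z$, let $S(K)$ be the set of letters with site in $K$. A \emph{periodic word over} $I\in\Fin$ is a word $a_{i_1,n_1}\cdots a_{i_\ell,n_\ell}$ in which $i_1,i_2,\dots$ runs repeatedly through $I$ in increasing order.

We introduce relators of two types:
\begin{itemize}
\item[A.] For each triple $(I,j,n)$ with $I\in\Fin$, $j\in\cl(I)\setminus I$ and $n\in\N$, a relator $w\,a_{j,n}$, where $w$ is a periodic word over $I$ of length $\ell=30|I|$.
\item[B.] For each pair $(I,J)$ of disjoint sets in $\Fin$ with $I\not\perp J$, a relator $ww'$, where $w$ and $w'$ are periodic words over $I$ and $J$ respectively, both of length $\ell=30(|I|+|J|)$.
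\end{itemize}
It remains to choose the labels in the periodic words. By condition 4, $\Z$ acts by translation on the countable set of these triples and pairs, and the action is free. Take one representative of each orbit, and choose the periodic words of the representatives so that no label is used twice among all of them. Define the other relators by translating the sites and keeping the labels.

The resulting set $R$ is shift invariant. Moreover, \emph{each letter of $S$ occurs at most once in the whole family of periodic words}. Let $G=\langle S\mid R\rangle$.

\begin{lemma}\label{twelfth}
A common initial segment of two different words of $R^*$ has length at most $2$. In particular, $R$ satisfies $C'(1/12)$.
\end{lemma}

\begin{proof}
Each relator has at most one position outside its periodic words. So if $r,r'\in R^*$ agree in their first three letters, then one of these three positions lies in a periodic word, or its inverse, for both $r$ and $r'$. The letter in this position determines the relator and the position within it, and its exponent determines the orientation. Hence $r=r'$. The last statement follows because all relators have length at least $30$.
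\end{proof}

From now on in this section, long segments refer to $\lambda=1/12$.

\begin{lemma}\label{arc}
Let $s_1s_2$ be a long segment of $r\in R^*$, and let $w$ be a periodic word over $I$ which belongs to the underlying relator. Then $s_1$ or $s_2$ involves at least two different generators and contains a letter from every site of $I$.
\end{lemma}

\begin{proof}
Write $r=s_1s_2t$ and $\ell=|w|$. Then $|t|<|r|/4\leq\ell/2$. View $r$ as a cyclic word. The three cuts between $s_1$, $s_2$ and $t$ divide $w^{\pm1}$ into at most four segments. Those which lie in $s_1$ or in $s_2$ have total length greater than $\ell/2$. So one of them has length greater than $\ell/8>3|I|$. This segment visits every site of $I$, and its letters are all different.
\end{proof}

\begin{proposition}\label{disjoint}
Let $I_0\in\Fin$ and $P=S(\cl(I_0))$. Then $G_P\cap G_Q=\{1\}$ in each of the following cases:
\begin{itemize}
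\item[a)] $Q=S(\cl(J_0))$, where $I_0\perp J_0$.
\item[b)] $Q=\{a_{k,1}\}$, where $k\notin\cl(I_0)$.
\end{itemize}
\end{proposition}

\begin{proof}
In both cases $P$ and $Q$ are disjoint. We check the hypothesis of Lemma \ref{separation}. Let $r\in R^*$ have a long segment in $F(P)F(Q)$.

In case a), Lemma \ref{arc} shows that the set of sites of each periodic word of $r$ is contained in $\cl(I_0)$ or in $\cl(J_0)$. If $r$ comes from a triple $(I,j,n)$, then $j\in\cl(I)$ lies in the same one of these two sets as $I$, by condition 1. If $r$ comes from a pair $(I,J)$, then $I\not\perp J$, so $I$ and $J$ lie in the same one of these sets, by (\ref{hered}) and symmetry. Hence $r\in F(P)$ or $r\in F(Q)$.

In case b), a word in $F(Q)$ involves only one generator. By Lemma \ref{arc}, all sites of the periodic words of $r$ lie in $\cl(I_0)$. Using condition 1 for type A, we get $r\in F(P)$.
\end{proof}

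\subsection{Proof of Theorem \ref{main2}}

\begin{proof}
``a) $\Rightarrow$ b)''. The inclusion $I'\subset\cl(I)$ means that $\A_{I'}\subset\A_I$. This gives conditions 1 and 3. Condition 4 follows from stationarity. Independence is symmetric, and an algebra $\A_i\neq\C1$ is not independent of itself. This gives condition 2.

``b) $\Rightarrow$ a)''. Let $G$ be the group constructed above, $\A=L(G)$ and $\A_i=L(G_{S(\{i\})})$. Then $\A_I=L(G_{S(I)})$. The sequence is stationary because $R$ is shift invariant. By Theorem \ref{green}, each generator is nontrivial in $G$, so $\A_i\neq\C1$. We use Lemma \ref{groups} to identify the pattern of the sequence.

If $j\in\cl(I)$, then either $j\in I$, or the relators of type A show that all $a_{j,n}$ lie in $G_{S(I)}$. So $\A_j\subset\A_I$. If $j\notin\cl(I)$, then $a_{j,1}\notin G_{S(I)}$ by Proposition \ref{disjoint} b). So $\A_j\not\subset\A_I$.

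If $I\perp J$, then $\A_I$ and $\A_J$ are independent by Proposition \ref{disjoint} a). Suppose that $I\not\perp J$. If $I$ meets $J$, then $\A_I$ and $\A_J$ share a nontrivial subalgebra and are not independent. Otherwise, the relator $ww'$ of the pair $(I,J)$ shows that $w$ represents an element of $G_{S(I)}\cap G_{S(J)}$.

We claim that this element is nontrivial. If it were trivial, $w$ would contain a long segment $s$ of some $r\in R^*$. Since $|s|\geq3$, Lemma \ref{twelfth} forces $r$ to be a cyclic permutation of $ww'$. Then $|s|>\frac34|ww'|>|w|$, which is impossible. Hence $\A_I$ and $\A_J$ are not independent.
\end{proof}

As an application, we obtain infinitely many different notions between order independence and full independence. For disjoint $I,J\in\Fin$, let $\operatorname{alt}(I,J)$ be the number of changes between $I$ and $J$ when $I\cup J$ is read in increasing order. Order independence concerns the pairs with $\operatorname{alt}(I,J)=1$.

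\begin{corollary}
For every $m\in\N$, there is a stationary sequence of subalgebras such that, for disjoint $I,J\in\Fin$, the algebras $\A_I$ and $\A_J$ are independent if and only if $\operatorname{alt}(I,J)\leq m$.
\end{corollary}

\begin{proof}
The function $\operatorname{alt}$ is symmetric and translation invariant, and it does not increase on passing to subsets. Apply Theorem \ref{main2} with $\cl(I)=I$.
\end{proof}

\section{White noises determined by two intervals}

In this section, $\I$ denotes the set of intervals $[a,b)\subset\R$ with $-\infty<a<b<\infty$. We use the tracial, scalar case of the notion of white noise in \cite{HKK}, with half-open intervals as in \cite{KS}.

\begin{definition}\label{noise}
A \emph{tracial white noise} consists of a tracial $W^*$-probability space $(\A,\phi)$, a pointwise $\|\cdot\|_2$-continuous group $(\alpha_t)_{t\in\R}$ of $\phi$-preserving automorphisms, and von Neumann subalgebras $(\A_I)_{I\in\I}$ which generate $\A$, such that:
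\begin{itemize}
\item[1.] $\A_I$ and $\A_J$ are independent whenever $I\cap J=\emptyset$.
\item[2.] There are unitaries $u_{n,L}$, $n\in\N$, $L\in\I$, which depend $\|\cdot\|_2$-continuously on the endpoints of $L$, tend to $1$ as the length of $L$ tends to $0$, and satisfy
\[
u_{n,[r,s)}u_{n,[s,t)}=u_{n,[r,t)},\qquad\alpha_t(u_{n,L})=u_{n,L+t}.
\]
\item[3.] $\A_I$ is generated by $\{u_{n,L}\mid n\in\N,\ L\subset I\}$.
\end{itemize}
\end{definition}

Thus a white noise is generated by unitary cocycles, that is, by unitary L\'evy processes. Condition 1 implies that $\alpha$ is mixing, so its fixed point algebra is $\C1$.

\subsection{A random ordered presentation}

Let $\omega=(\omega_n)_{n\in\N}$ be a sequence of independent Poisson point processes of intensity one on $\R$, defined on the canonical space $(\Omega,\Pp)$. We discard an invariant null set, so that the sets $\omega_n\subset\R$ are pairwise disjoint. Let $\F_I$ be the $\sigma$-field generated by the restrictions of all $\omega_n$ to $I$.

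For fixed $\omega$, take one generator $g_t$ for each $t\in\bigcup_n\omega_n$, and order the generators by their indices. Fix a bijection $(n,D,e)\mapsto c(n,D,e)$ onto $\N$ from the set of triples in which $n\in\N$, $e\in\{0,1\}$, and $D\in\I$ has positive rational endpoints.

Let $s<t$ be points of $\bigcup_n\omega_n$. Suppose that
\begin{equation}\label{isolated}
s+D\subset(s,t)\quad\text{and}\quad\omega_n\cap(s+D)\text{ consists of a single point }q.
\end{equation}
Then we put
\[
h(g_s,g_t,c(n,D,0))=g_s,\qquad h(g_s,g_t,c(n,D,1))=g_q.
\]
If (\ref{isolated}) fails, both words are empty. The first relation will reveal that there is a point in $s+D$, and the second will recover its generator.

Let $G(\omega)$ be the group given by this ordered presentation. The construction commutes with translations. Also, the relators of the pair $s<t$ depend only on the restriction of $\omega$ to $[s,t]$.

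Let $\mathbb F$ be the free group on the symbols $u_{n,L}$, $n\in\N$, $L\in\I$. Let $\mathbb F_I$ be the subgroup generated by the symbols with $L\subset I$. We define a homomorphism $w\mapsto w(\omega)$ from $\mathbb F$ to $G(\omega)$ by
\[
u_{n,L}(\omega)=g_{q_1}\cdots g_{q_k},\qquad\text{where }\omega_n\cap L=\{q_1<\cdots<q_k\}.
\]

\begin{lemma}\label{local}
If $w\in\mathbb F_I$, then $\{\omega\mid w(\omega)=1\}\in\F_I$.
\end{lemma}

\begin{proof}
The points in $I$ can be enumerated $\F_I$-measurably, by $n$ and by their rank in $\omega_n\cap I$. In this enumeration, the word which represents $w(\omega)$ and all relators of pairs of points in $I$ are $\F_I$-measurable. By Proposition \ref{ordered} b), $w(\omega)=1$ if and only if this word is a product of conjugates of such relators and their inverses, in the free group on the points of $I$. This is a countable union of conditions in $\F_I$.
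\end{proof}

On the algebraic tensor product $L^\infty(\Omega)\otimes\C[\mathbb F]$, define
\begin{equation}\label{noisetrace}
\phi(fw)=\E\big[f\,1_{\{w(\omega)=1\}}\big].
\end{equation}
This is an average of the canonical traces of the groups $G(\omega)$, so it is a tracial state. In its GNS representation, the elements of $L^\infty(\Omega)$ act boundedly and those of $\mathbb F$ act unitarily. Let $\A$ be the von Neumann algebra they generate. Then $\phi$ extends to a faithful normal trace on $\A$, and $L^\infty(\Omega)$ is embedded normally in the center. In particular, the events whose indicators lie in a given von Neumann subalgebra form a $\sigma$-field. We define
\[
\A_I=W^*(u_{n,L}\mid n\in\N,\ L\subset I).
\]

By a \emph{random element} we mean a map $\omega\mapsto\gamma(\omega)\in G(\omega)$ for which there are a countable measurable partition $(E_k)$ of almost all of $\Omega$ and words $w_k\in\mathbb F$ with $\gamma(\omega)=w_k(\omega)$ on $E_k$. We identify $\gamma$ with the unitary $\sum_k1_{E_k}w_k\in\A$. By (\ref{noisetrace}) and faithfulness, $1_Ew=1_Ew'$ whenever $w(\omega)=w'(\omega)$ on $E$. So this unitary is well defined, products of random elements can be computed pointwise, and (\ref{noisetrace}) holds for them.

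\begin{lemma}\label{support}
Let $\gamma$ be a random element such that, almost surely, $\gamma(\omega)$ is trivial or has infinite order. Then $1_{\{\gamma=1\}}\in W^*(\gamma)$.
\end{lemma}

\begin{proof}
By (\ref{noisetrace}), we have
\[
\Big\|\frac1N\sum_{k=1}^N\gamma^k-1_{\{\gamma=1\}}\Big\|_2^2=\frac{\Pp(\gamma\neq1)}{N}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proposition}\label{isnoise}
With the translation automorphisms, $(\A,\phi,\alpha,(\A_I))$ is a tracial white noise. Moreover, $L^\infty(\Omega,\F_I)\subset\A_I$ for every $I\in\I$.
\end{proposition}

\begin{proof}
By Proposition \ref{ordered} c), $u_{n,L}(\omega)$ has infinite order if $\omega_n\cap L\neq\emptyset$, and it is trivial otherwise. By Lemma \ref{support}, $\A_I$ contains the indicators of the events $\{\omega_n\cap L\neq\emptyset\}$, $L\subset I$. These events generate $\F_I$, since the number of points in an interval is the limit of the number of occupied cells in its dyadic partitions. This proves the last statement, and it shows that the $u_{n,L}$ generate $\A$.

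Translation of the configurations and of the intervals preserves (\ref{noisetrace}). So it defines automorphisms $\alpha_t$ with $\alpha_t(u_{n,L})=u_{n,L+t}$. The cocycle identity holds pointwise. With $|\cdot|$ denoting Lebesgue measure, we have
\[
\|u_{n,L}-u_{n,L'}\|_2^2\leq2\,\Pp\big(\omega_n\cap(L\triangle L')\neq\emptyset\big)\leq2|L\triangle L'|,
\]
and likewise $\|u_{n,L}-1\|_2^2\leq2|L|$. This gives the continuity of the cocycles. Since they generate $\A$, it also gives the continuity of $\alpha$ and the separability of the predual.

Let $I,J\in\I$ be disjoint, $w\in\mathbb F_I$ and $w'\in\mathbb F_J$. By Proposition \ref{ordered} a), $w(\omega)w'(\omega)=1$ only if both factors are trivial. By Lemma \ref{local} and the independence of $\F_I$ and $\F_J$,
\[
\phi(ww')=\Pp(w=1,\ w'=1)=\Pp(w=1)\Pp(w'=1)=\phi(w)\phi(w').
\]
Hence $\A_I$ and $\A_J$ are independent.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

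\begin{proof}
We use the white noise of Proposition \ref{isnoise}. Each $\A_I$ contains $L^\infty(\Omega,\F_I)$, so it is nontrivial. Let $I=[a,b)$, $J=[a',b')$ and $\B=\A_I\vee\A_J$. By the cocycle identity, there is nothing to prove if $b=a'$, and otherwise it suffices to show that $u_{n,L}\in\B$ for every $n$ and every $L\in\I$ contained in the gap $K=[b,a')$.

\medskip
\noindent\textbf{Step 1: two generators at the ends.}
Let $m$ be the least integer with $\omega_m\cap I\neq\emptyset$, which exists almost surely, and let $s$ be the first point of $\omega_m\cap I$. Choose a point $t\in J$ in the same way. Almost surely, $s$ is the only point of $\omega_m$ in some interval $L'\subset I$ with rational endpoints, and then $g_s=u_{m,L'}(\omega)$. Taking the first such $L'$ in a fixed enumeration, we obtain a countable partition in $\F_I$. Hence $g_s$ is a random element which belongs to $\A_I$. Similarly, $g_t\in\A_J$. Therefore
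\[
v_{n,D,e}:=w_{c(n,D,e)}(g_s,g_t)^{-1}\in\B.
\]
Let $E_{n,D}$ be the event that (\ref{isolated}) holds for these $s$ and $t$. By the defining relations, $v_{n,D,0}=g_s$ and $v_{n,D,1}=g_q$ on $E_{n,D}$, and both are trivial outside $E_{n,D}$.

\medskip
\noindent\textbf{Step 2: the points in the gap.}
Since $g_s$ has infinite order, Lemma \ref{support} applied to $v_{n,D,0}$ gives $1_{E_{n,D}}\in\B$. Note that $K\subset(s,t)$. Let $L\in\I$ with $L\subset K$. Almost surely, every point of $\omega_n\cap L$ is interior to $L$, so it is the only point of $\omega_n$ in some interval $s+D\subset L$. Thus, up to a null set,
\[
\{\omega_n\cap L\neq\emptyset\}=\bigcup_D\big(E_{n,D}\cap\{s+D\subset L\}\big).
\]
The events $\{s+D\subset L\}$ belong to $\F_I$. So the indicator of the left side lies in $\B$. These events generate $\F_K$, and we conclude that $L^\infty(\Omega,\F_I\vee\F_K)\subset\B$.

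\medskip
\noindent\textbf{Step 3: the generators in the gap.}
Fix $n$ and $L\subset K$. For a finite, possibly empty, list $D_1,\dots,D_k$ of intervals in $\I$ with positive rational endpoints, let $E$ be the event that $\omega_n\cap L=\{q_1<\cdots<q_k\}$ has exactly $k$ points and
\[
s+D_j\subset L,\qquad\omega_n\cap(s+D_j)=\{q_j\}\qquad(1\leq j\leq k).
\]
Then $E\in\F_I\vee\F_K$, and by Steps 1 and 2,
\[
1_E\,u_{n,L}=1_E\,v_{n,D_1,1}\cdots v_{n,D_k,1}\in\B.
\]
There are countably many such events, and they cover almost all of $\Omega$. After making them disjoint and summing, we get $u_{n,L}\in\B$.
\end{proof}

\end{document}
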